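\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pl}{\mathbf{pl}}
\newcommand{\pb}{\mathbf{pb}}
\newcommand{\adv}{\operatorname{adv}}

\title{A Quadratic-time Algorithm for Outerplanar Pathlength,\\ and NP-completeness of the Planar Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the \textsc{Pathlength} problem we receive a connected graph and an integer $k$, and we look for a path-decomposition in which any two vertices sharing a bag are at distance at most $k$. Its complexity was open for planar graphs and even for outerplanar graphs, where the best known algorithm, due to Dissaux and Nisse, may exceed the optimum by one. We settle both cases. The pathlength of an outerplanar graph can be computed exactly in time $O(n^2)$. On planar graphs the problem is NP-complete, even on $3$-outerplanar graphs of treewidth at most $4$, and so is the related \textsc{Pathbreadth} problem.
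\end{abstract}

\section{Introduction}

A \emph{graph sandwich problem}~\cite{GKS95} specifies some mandatory edges and some forbidden ones, and asks for a graph of a given class that respects both. A natural special case arises when the mandatory edges form a graph $G$ and the forbidden ones join the pairs at distance more than $k$ in $G$. If the target class is that of chordal graphs, the least feasible $k$ is the \emph{treelength} of $G$, which was introduced by Dourisboure and Gavoille~\cite{DG07} and is NP-hard to compute~\cite{Lok10}.

Here the target class is that of interval graphs, and the least feasible $k$ is the \emph{pathlength} $\pl(G)$. Equivalently, $\pl(G)$ is the least $k$ such that $G$ has a path-decomposition whose bags have diameter at most $k$ in $G$. The \emph{pathbreadth} $\pb(G)$ is the least $\rho$ such that $G$ has a path-decomposition each of whose bags lies in a ball of radius $\rho$ around a vertex. Clearly $\pl(G)\le 2\,\pb(G)$. We write \textsc{Pathlength} and \textsc{Pathbreadth} for the problems of deciding whether these parameters are at most a given integer.

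Dragan, K\"ohler, and Leitert~\cite{DKL17} showed that line-distortion and bandwidth have constant-factor approximations on graphs of bounded pathlength. They also gave a $2$-approximation for pathlength itself. Ducoffe, Legay, and Nisse~\cite{DLN20} proved that deciding whether $\pl(G)\le 2$, or whether $\pb(G)\le 1$, is NP-complete in general graphs.

Much less is known for planar inputs. The closest work is that of Dissaux and Nisse~\cite{DN22}. They compute the pathlength of trees in linear time, determine it for cycles, and find in polynomial time a path-decomposition of length at most $\pl(G)+1$ when $G$ is outerplanar. They leave two questions open. Can the pathlength of an outerplanar graph be computed exactly in polynomial time? What is the complexity of the problem on planar graphs?

A related notion in computational geometry is the \emph{geodesic width} of Efrat et al.~\cite{EGHMM02}. Two points travel along two curves that bound a region, and the goal is to keep the shortest path between them short. We will see that a discrete version of this quantity is exactly the pathlength of an outerplanar graph.

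\medskip
\noindent\textbf{Our results}. We answer both questions. In Section~\ref{sec:algo} we let two pointers leave a common position on the outer face of an outerplanar graph $G$ in opposite directions, moving one at a time until they meet again. We prove that $\pl(G)$ is the least $k$ for which they can stay within distance $k$ of each other. This gives an exact algorithm running in time $O(n^2)$ (Theorem~\ref{thm:algo}). In Section~\ref{sec:hard} we prove that \textsc{Pathlength} and \textsc{Pathbreadth} are NP-complete on planar graphs, even on $3$-outerplanar graphs of treewidth at most $4$ (Theorem~\ref{thm:hard}). Hence, unless $\mathrm{P}=\mathrm{NP}$, the algorithm extends neither to bounded outerplanarity nor to bounded treewidth.

\medskip
\noindent\textbf{Further research}. Between our two theorems lie the $2$-outerplanar graphs and the graphs of treewidth $2$ or $3$, for which we do not know the complexity of \textsc{Pathlength}. Our reduction does not exclude an approximation scheme for planar graphs. Finally, our algorithm computes only the pathlength, and it would be interesting to find a similar formula for the pathbreadth of outerplanar graphs.

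\section{Description of the algorithm}\label{sec:algo}

We define sweeps of the outer face in Subsection~\ref{sub:sweeps}. Subsection~\ref{sub:upper} turns a sweep into a path-decomposition, and Subsection~\ref{sub:lower} does the converse. Neither step loses anything, so it remains to find an optimal sweep, which is done in Subsection~\ref{sub:dp}.

\paragraph{Some notation.} Input graphs are simple, unweighted, and connected, with $n\ge2$ vertices. A \emph{path-decomposition} of $G$ is a sequence $(X_1,\dots,X_q)$ of nonempty subsets of $V(G)$, called \emph{bags}, such that $I(x)=\{\theta: x\in X_\theta\}$ is a nonempty interval of integers for each vertex $x$, and $I(x)\cap I(y)\neq\emptyset$ for each edge $xy$. Its \emph{length} is the largest distance in $G$ between two vertices of one bag. We write $x\prec y$ if $\max I(x)<\min I(y)$. We say that $x$ is \emph{before} an index $\theta$ if $\max I(x)<\theta$, and \emph{after} $\theta$ if $\min I(x)>\theta$. The union of the intervals $I(x)$ over a connected subgraph is an interval, which gives the following.

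\begin{obs}\label{obs:side}
If a connected subgraph of $G$ is disjoint from $X_\theta$, then its vertices are all before $\theta$ or all after $\theta$.
\end{obs}

\subsection{Sweeping the outer face}\label{sub:sweeps}

Throughout this section, $G$ is an outerplanar graph with an arbitrary fixed outerplanar embedding. Let $w_0,w_1,\dots,w_m=w_0$ be the closed walk bounding the outer face, and set $w_{i+m}=w_i$ for all integers $i$. This walk visits every vertex (cut vertices more than once), and $m\le 2|E(G)|=O(n)$. We use planarity only through the following standard property.

\begin{obs}\label{obs:cross}
If $a\le b\le c\le d\le a+m$, then every walk from $w_a$ to $w_c$ shares a vertex with every walk from $w_b$ to $w_d$.
\end{obs}
\begin{proof}
If one of the four inequalities is an equality, the walks share an end. Otherwise $a,b,c,d$ mark four distinct corners of the outer face, in this cyclic order. Surround $G$ by a new $4$-cycle, join its vertices to these four corners respectively, and add outside the cycle a vertex adjacent to its four vertices. The resulting graph is planar, but two disjoint walks would give it a $K_5$-minor.
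\end{proof}

\begin{definition}
An \emph{arc} is an integer interval $[i,j]$ with $0\le j-i\le m$. Its \emph{size} is $j-i$, its \emph{ends} are the vertices $w_i$ and $w_j$, and its \emph{cost} is $\dist(w_i,w_j)$. A \emph{sweep} is a sequence of arcs $A_0\subset A_1\subset\dots\subset A_m$ in which $A_\tau$ has size $\tau$. Its \emph{width} is the maximum cost of its arcs.
\end{definition}

Every integer in $A_m$ is an endpoint of the first arc containing it. Hence every vertex of $G$ is an end of some arc of the sweep.

\subsection{From sweeps to path-decompositions}\label{sub:upper}

\begin{lemma}\label{lem:upper}
If $G$ has a sweep of width at most $k$, then $\pl(G)\le k$.
\end{lemma}
\begin{proof}
Number the edges from $1$ to $|E(G)|$ and give the $e$-th edge the weight $1+2^{-e}$. Any two vertices are then joined by a unique path of minimum weight, which we call \emph{canonical}. Canonical paths are shortest paths of the unweighted graph, and their subpaths are canonical. Let $A_0,\dots,A_m$ be the sweep, and let $P_\tau$ be the canonical path between the ends of $A_\tau$. It has at most $k$ edges.

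\begin{claim}\label{cl:sep}
If $\sigma\le\tau\le\sigma'$, then $P_\tau$ meets every walk from an end of $A_\sigma$ to an end of $A_{\sigma'}$.
\end{claim}
\begin{proof}
Write $A_\tau=[i,j]$ and $A_{\sigma'}=[i',j']$. An end of $A_\sigma$ is some $w_b$ with $i\le b\le j$. An end of $A_{\sigma'}$ is $w_d$ with $d\in\{j',i'+m\}$, and in both cases $j\le d\le i+m$. Apply Observation~\ref{obs:cross} to $i,b,j,d$.
\end{proof}

\begin{claim}\label{cl:interval}
For every vertex $x$, the set $J(x)=\{\tau: x\in V(P_\tau)\}$ is a nonempty interval.
\end{claim}
\begin{proof}
It is nonempty because $x$ is an end of some arc. Let $\sigma<\tau<\sigma'$ with $\sigma,\sigma'\in J(x)$. The vertex $x$ splits each of $P_\sigma$ and $P_{\sigma'}$ into two \emph{halves}, both containing $x$. By Claim~\ref{cl:sep}, $P_\tau$ meets the union of any half of $P_\sigma$ with any half of $P_{\sigma'}$. So if $P_\tau$ misses a half of $P_\sigma$, then it meets both halves of $P_{\sigma'}$. Thus, for one of these two paths, $P_\tau$ contains a vertex $y$ of one half and a vertex $y'$ of the other. The canonical path between $y$ and $y'$ contains $x$ and is a subpath of $P_\tau$. Hence $\tau\in J(x)$.
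\end{proof}

Set $X_\tau=V(P_{\tau-1})\cup V(P_\tau)$ for $1\le\tau\le m$. By Claim~\ref{cl:interval}, each vertex lies in a nonempty set of consecutive bags. Suppose that no bag contains both ends of an edge $xy$. Up to exchanging $x$ and $y$, there is then an index $\tau$ with $\max J(x)<\tau<\min J(y)$. So $x$ is an end of an arc preceding $A_\tau$, and $y$ is an end of an arc following $A_\tau$. By Claim~\ref{cl:sep}, $P_\tau$ contains $x$ or $y$, a contradiction. Therefore $(X_1,\dots,X_m)$ is a path-decomposition.

The paths $P_{\tau-1}$ and $P_\tau$ have a common end, and their other ends are adjacent. So $X_\tau$ lies on a closed walk of length at most $2k+1$, and any two of its vertices are at distance at most $\lfloor(2k+1)/2\rfloor=k$.
\end{proof}

\subsection{From path-decompositions to sweeps}\label{sub:lower}

A path-decomposition need not follow the order of the outer face. We first extract from it a motion in which the two pointers may move backwards, and then we remove the backward moves. The first step uses Steinhaus' chessboard theorem.

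\begin{fact}[see~\cite{KST00}]\label{fact:chess}
Let some cells of a rectangular board be white. Then there is a path of white cells from the first row to the last row in which consecutive cells share a side, or there is a path of non-white cells from the first column to the last column in which consecutive cells share a side or a corner.
\end{fact}

For the second step we use the exchange argument by which Bienstock and Seymour~\cite{BS91} proved monotonicity in graph searching, with distances in place of cut sizes.

\begin{lemma}\label{lem:lower}
If $\pl(G)\le k$, then $G$ has a sweep of width at most $k$.
\end{lemma}
\begin{proof}
Fix a path-decomposition of length at most $k$, a vertex $s$ of its first bag, and a vertex $t$ of its last bag. After shifting the indices of the outer walk, we have $s=w_0$ and $t=w_h$ with $0\le h<m$. Let $g=m-h\ge1$, so that $t=w_{-g}$. A \emph{cell} is a pair $(i,j)$ with $0\le i\le h$ and $0\le j\le g$, located in row $i$ and column $j$. It represents the arc $[-j,i]$, whose cost is
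\[ f(i,j)=\dist(w_{-j},w_i). \]

\begin{claim}\label{cl:weak}
There is a sequence of cells from $(0,0)$ to $(h,g)$, all of cost at most $k$, in which consecutive cells share a side.
\end{claim}
\begin{proof}
Color $(i,j)$ red if $w_i\prec w_{-j}$, blue if $w_{-j}\prec w_i$, and white otherwise. The two vertices of a white cell share a bag, so white cells have cost at most $k$.

A red cell $(i,j)$ cannot touch a blue cell $(i',j')$, even at a corner. Otherwise $w_i$ and $w_{i'}$ are equal or adjacent, and so are $w_{-j}$ and $w_{-j'}$. We can then pick $\theta\in I(w_i)\cap I(w_{i'})$ and $\theta'\in I(w_{-j})\cap I(w_{-j'})$. The red cell gives $\theta<\theta'$, while the blue cell gives $\theta'<\theta$.

No vertex $x$ satisfies $x\prec s$ or $t\prec x$. Hence row $0$ and column $g$ have no blue cell, and row $h$ and column $0$ have no red cell. Add a row $-1$ that is red except for the white cell $(-1,0)$, and a row $h+1$ that is blue except for the white cell $(h+1,g)$. On the enlarged board it remains true that red and blue cells do not touch, that column $0$ has no red cell, and that column $g$ has no blue cell. So no path of non-white cells joins these two columns. By Fact~\ref{fact:chess}, a path of white cells joins $(-1,0)$ to $(h+1,g)$. Removing its two end cells leaves the required sequence.
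\end{proof}

For cells $x$ and $y$, let $x\vee y$ and $x\wedge y$ be their coordinatewise maximum and minimum.

\begin{claim}\label{cl:submod}
For all cells $x$ and $y$, $f(x\vee y)+f(x\wedge y)\le f(x)+f(y)$.
\end{claim}
\begin{proof}
Equality holds if $x$ and $y$ are comparable. So let $x=(i,j')$ and $y=(i',j)$ with $i<i'$ and $j<j'$. Then $-j'<-j\le i<i'\le -j'+m$. By Observation~\ref{obs:cross}, a shortest path from $w_{-j'}$ to $w_i$ meets a shortest path from $w_{-j}$ to $w_{i'}$. Exchanging their final parts at a common vertex gives a walk from $w_{-j'}$ to $w_{i'}$ and a walk from $w_{-j}$ to $w_i$, of total length $f(x)+f(y)$.
\end{proof}

The \emph{advance} from $x=(i,j)$ to $y=(i',j')$ is
\[ \adv(x,y)=\max\{i'-i,0\}+\max\{j'-j,0\}. \]
It is nonincreasing in $x$ and nondecreasing in $y$, and it satisfies
\[ \adv(x,x\vee y)=\adv(x,y)=\adv(x\wedge y,y). \]
Call a sequence of cells $x_0,\dots,x_N$ a \emph{route} if $x_0=(0,0)$, $x_N=(h,g)$, and $\adv(x_{\tau-1},x_\tau)\le1$ for $1\le\tau\le N$. By Claim~\ref{cl:weak}, for some $N$ there is a route all of whose cells have cost at most $k$. Among such routes with this $N$, choose one minimizing $\sum_\tau f(x_\tau)$ and, subject to this, the sum of all coordinates of its cells.

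Fix $1\le\tau\le N$, and let $y=x_{\tau-1}\vee x_\tau$ and $z=x_{\tau-1}\wedge x_\tau$. By the properties of the advance, replacing $x_\tau$ by $y$ gives a route (if $\tau=N$ then $y=x_N$). Our choice therefore implies $f(y)\ge f(x_\tau)$, and Claim~\ref{cl:submod} yields $f(z)\le f(x_{\tau-1})$. Replacing $x_{\tau-1}$ by $z$ in the chosen route also gives a route (if $\tau=1$ then $z=x_0$). This replacement increases no cost, so it cannot decrease the sum of the coordinates. Hence $z=x_{\tau-1}$.

It follows that each step of the route either stays in place or increases one coordinate by one. After deleting repetitions, the corresponding arcs grow one unit at a time from $[0,0]$ to $[-g,h]$, which has size $m$. They form a sweep of width at most $k$.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} together give the announced characterization.

\begin{corollary}\label{cor:formula}
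For every outerplanar embedding of a connected graph $G$, the minimum width of a sweep equals $\pl(G)$.
\end{corollary}

\subsection{The algorithm for outerplanar graphs}\label{sub:dp}

Algorithm~\ref{alg} is a dynamic program over arcs, similar to the one for the discrete Fr\'echet distance~\cite{EM94}. The entry $T[i,\ell]$ is the least possible maximum cost of a nested sequence of arcs of sizes $0,1,\dots,\ell$ that ends with $[i,i+\ell]$. It depends only on $\ell$ and on $i$ modulo $m$.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{A connected outerplanar graph $G$.}
\Output{$\pl(G)$.}
Compute an outerplanar embedding of $G$ and its outer walk $w_0,\dots,w_m$\;
Compute all distances in $G$\;
\lFor{$i\gets0$ \KwTo $m-1$}{$T[i,0]\gets0$}
\For{$\ell\gets1$ \KwTo $m$}{
 \For{$i\gets0$ \KwTo $m-1$}{
  $b\gets\min\{T[i,\ell-1],\ T[(i+1)\bmod m,\ell-1]\}$\;
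  $T[i,\ell]\gets\max\{b,\ \dist(w_i,w_{i+\ell})\}$\;
 }
}
\Return $\min_{0\le i<m}T[i,m]$\;
\caption{\texttt{Outerplanar-Pathlength}}\label{alg}
\end{algorithm}
\medskip

The arc preceding $[i,i+\ell]$ in such a sequence is $[i,i+\ell-1]$ or $[i+1,i+\ell]$, so the table is filled correctly. The returned value is the minimum width of a sweep, which is $\pl(G)$ by Corollary~\ref{cor:formula}.

\paragraph{Running time analysis of Algorithm~\ref{alg}.} An outerplanar embedding can be found in linear time. Since $G$ has $O(n)$ edges, a breadth-first search from each vertex gives all distances in time $O(n^2)$. The table has $O(m^2)=O(n^2)$ entries, each computed in constant time. Tracing back through it gives an optimal sweep, to which the construction of Lemma~\ref{lem:upper} can be applied in polynomial time.

\begin{theorem}\label{thm:algo}
Algorithm~\ref{alg} computes the pathlength of a connected $n$-vertex outerplanar graph in time $O(n^2)$. A path-decomposition of minimum length can be constructed in polynomial time.
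\end{theorem}

\section{NP-hardness reduction for planar graphs}\label{sec:hard}

The reduction uses two parallel chains, each spelling a word, that a short path-decomposition has to traverse simultaneously. For every letter, a long pendant path forces some bag to cut both chains at an occurrence of that letter. Subsection~\ref{sub:words} presents the problem on words, Subsection~\ref{sub:constr} builds the graph, and Subsection~\ref{sub:correct} proves the equivalence.

\subsection{Common permutations of two words}\label{sub:words}

\begin{center}
\fbox{\parbox{0.92\textwidth}{\textsc{Common Permutation}\\[1mm]
\textbf{Input:} Two words $W_1,W_2$ over $\{1,\dots,\mu\}$, each containing every letter.\\
\textbf{Question:} Is some permutation of $\{1,\dots,\mu\}$ a subsequence of both words?}}
\end{center}

This problem, also called \textsc{Zero Exemplar Distance}, is known to be NP-complete; see~\cite{Dvo08,Jia11}. We include a short proof for completeness.

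\begin{lemma}\label{lem:words}
\textsc{Common Permutation} is NP-hard.
\end{lemma}
\begin{proof}
Given a formula with exactly three literals per clause, create a letter for each occurrence of a literal. Each word has one block per variable and one per clause, in the same order in both words. Consecutive blocks are separated by a new letter, which appears once in each word. For a variable, let $P$ and $Q$ list its positive and negative occurrences. Its block is $PQ$ in $W_1$ and $QP$ in $W_2$. For a clause with occurrences $a,b,c$, the block is $abc$ in $W_1$ and $bacb$ in $W_2$.

A common permutation contains all the separators, so they split it into common subsequences of corresponding blocks. A variable block can contribute all of $P$ or all of $Q$, but never letters from both. A clause block can contribute any proper subset of $\{a,b,c\}$, but not all three letters.

Given a common permutation, set each variable so that the occurrences contributed by its block are true. Every clause has an occurrence that its own block does not contribute, and this occurrence is true. Conversely, given a satisfying assignment, take the true occurrences from the variable blocks and the false ones from the clause blocks.
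\end{proof}

\subsection{Construction of the graph}\label{sub:constr}

Let $W_1,W_2$ be an instance with $\mu$ letters, and set $\lambda=\mu+1$ and $r=4\lambda$. For each letter, mark one of its occurrences in $W_1$. We first build a graph $H$, starting from four vertices $s,t,u,v$; see Figure~\ref{fig}. Every path added below has new internal vertices.

\begin{itemize}
\item \emph{Gates and spokes.} Each position of each word receives a set of one or two new vertices, called its \emph{gate}. These are joined to $u$ and $v$ by paths called \emph{spokes}. Let $a$ be the letter at this position.
\begin{itemize}
\item If the position is unmarked, its gate has two vertices. The \emph{inner} one has a spoke of length $2\lambda+a$ to $u$, and the \emph{outer} one has a spoke of length $\lambda-a$ to $v$.
\item If the position is marked, its gate is a single vertex $e_a$, with a spoke of length $3\lambda$ to $u$ and a spoke of length $2\lambda$ to $v$. Let $c_a$ be the vertex of the first spoke that is $2\lambda-a$ edges away from $u$.
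\end{itemize}
\item \emph{Junctions and links.} For each of the two words, say of length $\ell$, take \emph{junctions} $y_0,\dots,y_\ell$, where $y_0=s$, $y_\ell=t$, and the others are new. Join every vertex of the $p$-th gate to each of $y_{p-1}$ and $y_p$ by a path of length $r+1$, called a \emph{link}. The junctions, gates, and links of a word form its \emph{chain}.
\end{itemize}

Let $\rho=|V(H)|$ and $k=2\rho$, and note that $\rho\ge r$. The graph $G$ is obtained from $H$ by attaching pendant paths. At each $c_a$ we attach an \emph{antenna} of length $k-r$, with tip $z_a$. At $s$ and at $t$ we attach a \emph{tail} of length $k+1$, with tips $s^*$ and $t^*$ respectively. The construction takes polynomial time, and the pendant paths do not change the distances within $H$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[d/.style={circle,fill,inner sep=1.4pt}]
\node[d,label=below:$s$] (y0) at (0,0) {};
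\node[d] (y1) at (2.6,0) {};
\node[d] (y2) at (5.2,0) {};
\node[d,label=below:$t$] (y3) at (7.8,0) {};
\node[d] (a1) at (1.3,.45) {}; \node[d] (a2) at (1.3,-.45) {};
\node[d] (b1) at (6.5,.45) {}; \node[d] (b2) at (6.5,-.45) {};
\node[d,label=below right:$e_a$] (e) at (3.9,0) {};
\node[d,label=above:$u$] (u) at (3.9,2.5) {};
\node[d,label=below:$v$] (v) at (3.9,-1.8) {};
\node[d,label=left:$c_a$] (c) at (3.9,1.2) {};
\node[d,label=right:$z_a$] (z) at (4.9,.7) {};
\node[d,label=below:$s^*$] (ss) at (-1.5,0) {};
\node[d,label=below:$t^*$] (tt) at (9.3,0) {};
\draw[very thick] (y0)--(a1)--(y1)--(a2)--(y0) (y1)--(e)--(y2)--(b1)--(y3)--(b2)--(y2);
\draw (a1)--node[above left]{$2\lambda+b$}(u) (a2)--node[below left]{$\lambda-b$}(v);
\draw (b1)--(u) (b2)--(v) (u)--(c)--(e)--(v);
\draw[dashed] (ss)--(y0) (y3)--(tt) (c)--(z);
\end{tikzpicture}
\caption{A chain with three gates. The first is an unmarked occurrence of $b$, and the second is the marked occurrence of $a$. Links are thick, spokes are thin, and pendant paths are dashed. The other chain joins $s$ to $t$ around the back of the sphere.}\label{fig}
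\end{figure}

Recall that a graph is \emph{$3$-outerplanar} if it has a plane embedding that becomes empty after three rounds of deleting the vertices of the outer face.

\begin{lemma}\label{lem:planar}
The graph $G$ is $3$-outerplanar and has treewidth at most $4$.
\end{lemma}
\begin{proof}
The two chains form a ring, which we draw along the equator of a sphere with $u$ and $v$ at the poles. Inner gate vertices and their links are drawn on the side of $u$, and outer ones on the side of $v$. The spokes follow meridians, and the pendant paths are drawn on the side of $u$. This drawing has no crossings. Choose a face incident with $u$ as the outer face. After two rounds of deletion, all vertices sharing a face with $u$ are gone. What remains is a forest, made of pieces of the spokes to $v$ and of the links at outer gate vertices. The third round deletes it.

In $G-\{u,v\}$, every component is a tree except the one containing the ring. That component reduces to a cycle by deleting pendant trees, suppressing vertices of degree two, and merging parallel edges. So $G-\{u,v\}$ has treewidth at most $2$, and $G$ has treewidth at most $4$.
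\end{proof}

For each letter $a$, let
\[ B_a=\{x\in V(H):\dist(c_a,x)\le r\}=\{x\in V(H):\dist(z_a,x)\le k\}, \]
and let $C=\{u,v,c_1,\dots,c_\mu\}$.

\begin{lemma}\label{lem:ball}
For every letter $a$, the following hold.
\begin{itemize}
\item[(a)] $B_a$ contains no junction. If it meets a link, then it contains the gate vertex of that link.
\item[(b)] $C\subseteq B_a$.
\item[(c)] A gate is contained in $B_a$ if and only if its letter is $a$.
\end{itemize}
\end{lemma}
\begin{proof}
A path from $c_a$ to a junction traverses an entire link, so it has length more than $r$. Thus a path of length at most $r$ from $c_a$ can enter a link only through its gate vertex, and cannot leave it. This proves (a). It also shows that for (b) and (c) we may measure distances in the union of the spokes.

That graph consists of $\mu$ internally disjoint paths of length $5\lambda$ between $u$ and $v$, together with paths pendant at $u$ or $v$. In it, $c_a$ is at distance $2\lambda-a$ from $u$, at distance $3\lambda+a$ from $v$, and at distance at most $4\lambda-a-b$ from $c_b$. Since $1\le a<\lambda$, this proves (b).

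Consider an unmarked gate with letter $b$. Its inner vertex is at distance $4\lambda-a+b$ from $c_a$, and its outer vertex is at distance $4\lambda+a-b$. Both values are at most $r=4\lambda$ exactly when $a=b$. As for the marked gates, $e_a$ is at distance $\lambda+a\le r$ from $c_a$, while for $b\ne a$ the vertex $e_b$ is at distance $\min\{5\lambda-a,\,5\lambda+a\}>r$. This proves (c).
\end{proof}

\subsection{Correctness of the reduction}\label{sub:correct}

\begin{lemma}\label{lem:yes}
If $W_1$ and $W_2$ have a common permutation, then $\pb(G)\le\rho$.
\end{lemma}
\begin{proof}
Let $a_1\cdots a_\mu$ be the permutation, and fix an occurrence of it as a subsequence of each word. Let $\Gamma_i$ be the union of the two gates at which $a_i$ is read, and set $\Gamma_0=\Gamma_{\mu+1}=\emptyset$. Deleting these gates cuts each chain into $\mu+1$ \emph{segments}, numbered $0,\dots,\mu$ from $s$ to $t$. We define two kinds of bags.
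\begin{itemize}
\item For $0\le i\le\mu$, the bag $Z_i$ consists of $C\cup\Gamma_i\cup\Gamma_{i+1}$, the $i$-th segments of both chains, and all spokes that start in these segments or in $\Gamma_{i+1}$.
\item For $1\le i\le\mu$, the bag $Y_i$ consists of $C\cup\Gamma_i$ and the antenna at $c_{a_i}$.
\end{itemize}
Consider the sequence $Z_0,Y_1,Z_1,\dots,Y_\mu,Z_\mu$. Every edge of $H$ or of an antenna lies in one of these bags. The vertices of $C$ lie in all of them, and those of $\Gamma_i$ lie exactly in $Z_{i-1},Y_i,Z_i$. Every other vertex of $H$ or of an antenna lies in a single bag. In particular $s\in Z_0$ and $t\in Z_\mu$. Prepend the edges of the first tail as bags, in order from $s^*$ to $s$, and append those of the second tail, in order from $t$ to $t^*$. This gives a path-decomposition of $G$.

The bags of the tails lie in balls of radius $1$. Each $Z_i$ lies in a ball of radius $\rho$, because $H$ is connected and has $\rho$ vertices. For $Y_i$, let $o$ be the vertex of its antenna at distance $\rho$ from the tip, and hence at distance $\rho-r$ from $c_{a_i}$. The ball of radius $\rho$ around $o$ contains the antenna and $B_{a_i}$. By Lemma~\ref{lem:ball}(b) and (c), it contains $Y_i$.
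\end{proof}

\begin{lemma}\label{lem:no}
If $\pl(G)\le k$, then $W_1$ and $W_2$ have a common permutation.
\end{lemma}
\begin{proof}
Fix a path-decomposition $(X_1,\dots,X_q)$ of length at most $k$, and choose $\theta_a\in I(z_a)$ for each letter $a$. Then $X_{\theta_a}\cap V(H)\subseteq B_a$. By Lemma~\ref{lem:ball}(a), all junctions, including $s$ and $t$, are at distance more than $k$ from $z_a$. So $X_{\theta_a}$ contains no junction and no vertex of a tail.

\begin{claim}\label{cl:ends}
Up to reversing the decomposition, $s$ is before $\theta_a$ and $t$ is after $\theta_a$ for every letter $a$.
\end{claim}
\begin{proof}
Let $G_s$ be obtained from $G$ by deleting the tail at $s$, except for $s$ itself, and define $G_t$ likewise. The graph $G_s$ is connected and all its vertices are at distance more than $k$ from $s^*$. By Observation~\ref{obs:side} we may assume, after a reversal, that $s^*\prec x$ for all $x\in V(G_s)$. In particular $s^*\prec t^*$. Similarly, all vertices of $G_t$ lie on one side of $I(t^*)$. Since $s^*\in V(G_t)$, we get $x\prec t^*$ for all $x\in V(G_t)$. Hence $s^*\prec z_a\prec t^*$ for every $a$. The claim follows by applying Observation~\ref{obs:side} to each tail and the bag $X_{\theta_a}$.
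\end{proof}

Consider one of the two words, with junctions $y_0,\dots,y_\ell$. For each letter $a$, let $p(a)$ be the least $p$ such that $y_p$ is after $\theta_a$. By Claim~\ref{cl:ends}, it exists and is at least $1$.

\begin{claim}\label{cl:letter}
The letter at position $p(a)$ is $a$.
\end{claim}
\begin{proof}
Let $p=p(a)$. The junction $y_{p-1}$ is neither in $X_{\theta_a}$ nor after $\theta_a$, so it is before $\theta_a$. Let $x$ be any vertex of the $p$-th gate. The two links at $x$ form a path from $y_{p-1}$ to $y_p$. By Observation~\ref{obs:side} this path meets $X_{\theta_a}$, and hence $B_a$. Lemma~\ref{lem:ball}(a) gives $x\in B_a$. So the whole gate lies in $B_a$, and its letter is $a$ by Lemma~\ref{lem:ball}(c).
\end{proof}

Order the letters as $a_1,\dots,a_\mu$ so that $\theta_{a_1}\le\dots\le\theta_{a_\mu}$. A junction that is after $\theta_{a_{i+1}}$ is also after $\theta_{a_i}$, so $p(a_1)\le\dots\le p(a_\mu)$. By Claim~\ref{cl:letter}, these positions are distinct and spell $a_1\cdots a_\mu$. This order of the letters does not depend on the word considered, so it is a common permutation.
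\end{proof}

Since $\pb(G)\le\rho$ implies $\pl(G)\le2\rho=k$, Lemmas~\ref{lem:yes} and~\ref{lem:no} show that each of these two inequalities is equivalent to the existence of a common permutation. Both problems belong to NP, because discarding bags contained in a neighboring bag leaves at most $n$ bags, which can be checked in polynomial time. Together with Lemmas~\ref{lem:words} and~\ref{lem:planar}, this proves our second result.

\begin{theorem}\label{thm:hard}
\textsc{Pathlength} and \textsc{Pathbreadth} are NP-complete on planar graphs, even on $3$-outerplanar graphs of treewidth at most $4$.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{BS91} D.~Bienstock and P.~Seymour. Monotonicity in graph searching. \emph{Journal of Algorithms} 12, 1991.
\bibitem{DN22} T.~Dissaux and N.~Nisse. Pathlength of outerplanar graphs. In \emph{Proc. LATIN}, 2022.
\bibitem{DG07} Y.~Dourisboure and C.~Gavoille. Tree-decompositions with bags of small diameter. \emph{Discrete Mathematics} 307, 2007.
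\bibitem{DKL17} F.~F.~Dragan, E.~K\"ohler, and A.~Leitert. Line-distortion, bandwidth and path-length of a graph. \emph{Algorithmica} 77, 2017.
\bibitem{DLN20} G.~Ducoffe, S.~Legay, and N.~Nisse. On the complexity of computing treebreadth. \emph{Algorithmica} 82, 2020.
\bibitem{Dvo08} M.~Dvorsk\'y. Common permutation problem. arXiv preprint, 2008.
\bibitem{EGHMM02} A.~Efrat, L.~J.~Guibas, S.~Har-Peled, J.~S.~B.~Mitchell, and T.~M.~Murali. New similarity measures between polylines with applications to morphing and polygon sweeping. \emph{Discrete \& Computational Geometry} 28, 2002.
\bibitem{EM94} T.~Eiter and H.~Mannila. Computing discrete Fr\'echet distance. Technical Report CD-TR 94/64, TU Vienna, 1994.
\bibitem{GKS95} M.~C.~Golumbic, H.~Kaplan, and R.~Shamir. Graph sandwich problems. \emph{Journal of Algorithms} 19, 1995.
\bibitem{Jia11} M.~Jiang. The zero exemplar distance problem. \emph{Journal of Computational Biology} 18, 2011.
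\bibitem{KST00} W.~Kulpa, L.~Socha, and M.~Turza\'nski. Steinhaus chessboard theorem. \emph{Acta Universitatis Carolinae, Mathematica et Physica} 41, 2000.
\bibitem{Lok10} D.~Lokshtanov. On the complexity of computing treelength. \emph{Discrete Applied Mathematics} 158, 2010.
\end{thebibliography}

\end{document}
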